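\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal T}\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bE}{\mathbf E}
\newcommand{\Var}{\operatorname{Var}}\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\title{Fluctuations in the Random Lochs' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lochs' Theorem counts the digits of one expansion of a real number that are determined by $n$ digits of another. Kalle, Verbitskiy and Zeegers extended it to pairs of random number systems and asked whether such pairs satisfy a Central Limit Theorem. We show that in general they do not. They do when one system is an i.i.d.\ expanding system whose random orbits spread out, and the other is any system with a Central Limit Theorem of its own. We prove annealed and quenched versions, and a Law of the Iterated Logarithm that gives the exact error term in the Random Lochs' Theorem. We also determine which expanding systems can be paired in this way with every other system. The main ingredient is a rigidity theorem: if averaging over the random maps does not remove the fluctuations of the cylinder sizes, then the random orbits carry no entropy at exponentially small scales.
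\end{abstract}

\maketitle

\section{Introduction}

The first $n$ decimal digits of a number $x\in(0,1)$ fix a certain number $m(n,x)$ of its continued fraction digits. Lochs \cite{Loc} proved that
\[ \lim_{n\to\infty}\frac{m(n,x)}{n}=\frac{6\log 2\log 10}{\pi^2} \]
almost everywhere with respect to Lebesgue measure $\lambda$. The error in this limit obeys a Central Limit Theorem (CLT), due to Faivre \cite{Fai}, and a Law of the Iterated Logarithm, due to Wu \cite{Wu}. Fang, Wu and Li \cite{FWL} extended both to $\beta$-expansions. Dajani and Fieldsteel \cite{DF} showed that for any two number theoretic fibered maps (NTFM's) of positive entropy the limit is the ratio of the entropies, and Herczegh \cite{Her} gave a CLT for certain pairs of such maps. Partitions of zero entropy are treated in \cite{BCRS}.

\vskip .2cm
Kalle, Verbitskiy and Zeegers \cite{KVZ} let the map be chosen at random at each step. In a \emph{random number system} $\cT=(I,\bP,\{T_i\}_{i\in I},\mu,\{\alpha_i\}_{i\in I})$, a sequence $\omega\in I^{\mathbb N}$ with law $\bP$ gives compositions $T_\omega^n=T_{\omega_n}\circ\cdots\circ T_{\omega_1}$ and interval partitions $\alpha_{\omega,n}=\bigvee_{k<n}(T_\omega^k)^{-1}\alpha_{\omega_{k+1}}$, whose elements are the \emph{$n$-cylinders}. Let $\cS=(J,\bQ,\{S_j\}_{j\in J},\rho,\{\gamma_j\}_{j\in J})$ be a second system, driven by $\tilde\omega\in J^{\mathbb N}$. Put
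\begin{gather*}
m(n)=m_{\cT,\cS}(n,\omega,\tilde\omega,x)=\sup\{k:\alpha_{\omega,n}(x)\subseteq\gamma_{\tilde\omega,k}(x)\},\\
\cI_n=-\log\lambda(\alpha_{\omega,n}(x)),\qquad \cJ_k=-\log\lambda(\gamma_{\tilde\omega,k}(x)).
\end{gather*}
By \cite[Theorem 1.3]{KVZ}, $\cI_n/n$ and $\cJ_k/k$ converge a.e.\ to the fiber entropies $h$ of $\cT$ and $\tilde h$ of $\cS$. The Random Lochs' Theorem \cite[Theorem 1.1]{KVZ} states that if $h,\tilde h>0$, then
\begin{equation}\label{q:lochs}
\lim_{n\to\infty}\frac{m(n)}{n}=\zeta:=\frac{h}{\tilde h}\qquad \bP\times\bQ\times\lambda\text{-a.e.}
\end{equation}

The CLT in \cite[Theorem 3.3]{KVZ} requires $\cS$ to be a single map with the \emph{zero-property}, that is, $\cJ_k-k\tilde h=o(\sqrt k)$ a.e. This excludes the Gauss map. In \cite{Fai,Wu,FWL,Her}, too, the cylinder sizes of one of the two expansions do not fluctuate. It is asked in \cite[Remark 3.1(i)]{KVZ} whether an annealed or quenched CLT holds for two random number systems. The difficulty is that $\cI_n$ and $\cJ_{\lfloor\zeta n\rfloor}$ describe the same point $x$ at the same scales. So the separation of scales that gives joint ergodicity of maps with different entropies \cite{BS} is not available.

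\vskip .2cm
In this article we answer this question. We make assumptions on the dynamics of only one of the two systems.

\begin{defn}\label{d:exp}
The system $\cT$ is \emph{expanding} if $\bP=p^{\mathbb N}$ for a probability measure $p$ on $I$, and there are $1<K\le M$ such that each branch $T_i|_A$, $A\in\alpha_i$, extends to a $C^2$ diffeomorphism $\overline A\to[0,1]$ with $K\le|DT_i|\le M$ and $|D^2T_i|\le M$.
\end{defn}

This is the class of \cite[Proposition 3.1]{KVZ}, with a bound on $D^2T_i$ in place of a condition on the Schwarzian derivative, and with $I$ possibly uncountable. For expanding $\cT$ the annealed and quenched variances
\[ \sigma^2=\lim_{n\to\infty}\tfrac1n\Var_\mu(\cI_n),\qquad \sigma_q^2=\lim_{n\to\infty}\tfrac1n\Var_\lambda(\cI_n(\omega,\cdot))\quad\bP\text{-a.s.} \]
exist and are constants (Lemma~\ref{l:standard}). We write $H$ for the Shannon entropy under $\bP$ of a function of $\omega$.

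\begin{defn}\label{d:disp}
An expanding system is \emph{dispersing} if there is a $c>0$ such that for infinitely many $s\in\mathbb N$ one can find $t\ge0$ and a measurable time $N=N(\omega,x)$ with
\begin{equation}\label{q:disp}
2^t\le|DT_\omega^N(x)|\le2^{t+s}\qquad\text{and}\qquad\int_0^1H\big(\lfloor2^sT_\omega^N(x)\rfloor\big)\,dx\ge cs.
\end{equation}
\end{defn}

The basic case is $t=0$ with $N=n$ a constant proportional to $s$. The condition then asks that after $n$ steps the random orbit of $x$ is spread over exponentially many exponentially small intervals. Section~\ref{s:ex} verifies this for maps drawn from a density, for almost every perturbation of a pair of strongly expanding maps, and for an explicit pair. Below, $\Rightarrow$ denotes convergence in distribution and $\cN(0,0)$ is the point mass at $0$.

\begin{theorem}\label{t:main}
Let $\cT$ be expanding and dispersing, and let $\cS$ be any random number system with $\tilde h>0$. For $\tilde\sigma\ge0$ put $\kappa=(\sigma^2+\zeta\tilde\sigma^2)^{1/2}/\tilde h$.
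\begin{itemize}
\item[(i)] Let $\nu\ll\bQ\times\lambda$ be a probability measure, for instance $\rho$, under which $(\cJ_k-k\tilde h)/\sqrt k\Rightarrow\cN(0,\tilde\sigma^2)$. Then
\[ \frac{m(n)-\zeta n}{\sqrt n}\Rightarrow\cN(0,\kappa^2)\qquad\text{under }\bP\times\nu. \]
\item[(ii)] Suppose that some extension of $(J^{\mathbb N}\times[0,1),\rho)$ carries a standard Brownian motion $\tilde{\mathsf B}$ with $\cJ_k=k\tilde h+\tilde\sigma\tilde{\mathsf B}(k)+o(\sqrt{k\log\log k})$ a.s. Then $\bP\times\bQ\times\lambda$-a.e.
\[ \limsup_{n\to\infty}\frac{m(n)-\zeta n}{\sqrt{2n\log\log n}}=\kappa,\qquad\liminf_{n\to\infty}\frac{m(n)-\zeta n}{\sqrt{2n\log\log n}}=-\kappa. \]
\item[(iii)] Fix $\tilde\omega$. Suppose that $(\cJ_k-b_k)/\sqrt k\Rightarrow\cN(0,\tilde\sigma_q^2)$ under $\lambda$, for numbers $b_k$ with $\max_{0\le l\le\sqrt k}|b_{k+l}-b_k-l\tilde h|=o(\sqrt k)$. Put $k_n(\omega)=\min\{k:b_k\ge\int\cI_n\,d\lambda\}$. Then for $\bP$-a.e.\ $\omega$,
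\[ \frac{m(n)-k_n(\omega)}{\sqrt n}\Rightarrow\cN\Big(0,\frac{\sigma_q^2+\zeta\tilde\sigma_q^2}{\tilde h^2}\Big)\qquad\text{under }\lambda. \]
\end{itemize}
Parts (i) and (ii) also hold for $m_{\cS,\cT}$, with $1/\zeta$ in place of $\zeta$ and $(\tilde\sigma^2+\sigma^2/\zeta)^{1/2}/h$ in place of $\kappa$.
\end{theorem}

Part (ii) is the exact error term in \eqref{q:lochs}. No smoothness or mixing is asked of $\cS$, only the corresponding limit theorem for its own cylinders. The hypotheses of (i) and (ii) hold, for example, for every expanding $\cS$ (Lemma~\ref{l:standard}) and for the Gauss map \cite{PS}.

\vskip .2cm
Call an expanding system \emph{self-averaging} if
\[ \int_0^1\Big(\int\cI_n(\omega,x)\,d\bP(\omega)-nh\Big)^2dx=o(n). \]
Theorem~\ref{t:main} is a corollary of the next result, which also shows that self-averaging is the exact condition.

\begin{theorem}\label{t:criterion}
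Let $\cT$ be expanding.
\begin{itemize}
\item[(i)] If $\cT$ is dispersing, then it is self-averaging.
\item[(ii)] If $\cT$ is self-averaging, then all conclusions of Theorem~\ref{t:main} hold.
\item[(iii)] If the conclusion of Theorem~\ref{t:main}(i) holds for $\cS=\cT$ and $\nu=\mu$, then $\cT$ is self-averaging.
\end{itemize}
\end{theorem}

Some condition is needed even for the existence of a limit law. It was suggested in \cite{KVZ} that a CLT might hold when both systems preserve Lebesgue measure. This is not so.

\begin{theorem}\label{t:counter}
There are NTFM's $T$ and $S$ of the same positive entropy such that $\cI_n$ and $\cJ_n$ both satisfy a non-degenerate CLT under $\lambda$, but $(m(n)-n)/\sqrt n$ has no limit distribution under $\lambda$. The two maps can be taken both Lebesgue measure preserving, or both expanding.
\end{theorem}

Self-averaging is the condition that appears in the conditional CLT for stationary sequences \cite{DM,WW}, and our main task is to verify it, that is, to prove Theorem~\ref{t:criterion}(i). The $\omega$-average of $\cI_n-nh$ converges to a distribution $\Psi$, and we show that $\Psi\circ T_i-\Psi$ is an $L^2$ function. So at small scales $\Psi$ is almost invariant under the random maps. If two random orbits of $x$ come close without meeting, then $\Psi$ is almost invariant under a small translation, and hence does not oscillate at the corresponding scale. For a dispersing system this happens too often. Producing a translation from two nearby points is in the spirit of Ratner's work on horocycle flows \cite{Rat}, and counting entropy one scale at a time follows Hochman \cite{Hoc}.

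\vskip .2cm
Section~\ref{s:prel} collects preliminaries. Section~\ref{s:proofs} proves Theorem~\ref{t:criterion}, and with it Theorem~\ref{t:main}. Section~\ref{s:ex} contains the examples and the proof of Theorem~\ref{t:counter}.

\section{Preliminaries}\label{s:prel}

\subsection{Random number systems}
We recall the definition from \cite[Section 2.2]{KVZ}. The index set $I$ is Polish and the shift $\tau$ on $I^{\mathbb N}$ is non-singular for $\bP$. The maps $T_i$ and the countable interval partitions $\alpha_i$ depend measurably on $i$. Each $T_i$ is continuous and strictly monotone on the elements of $\alpha_i$. For a.e.\ $\omega$ the map $T_{\omega_1}$ is non-singular and the cylinders generate the Borel $\sigma$-algebra. The probability measure $\mu$ is equivalent to $\bP\times\lambda$, and it is invariant and ergodic for $F(\omega,x)=(\tau\omega,T_{\omega_1}x)$. Finally, the partition according to the first digit has finite entropy. An NTFM is such a system in which $I$ has one element and the invariant density is bounded away from $0$ and $\infty$.

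\subsection{Expanding systems}
Let $\cT$ be expanding. We write $|A|=\lambda(A)$, use $\bE$ for expectation under $\bP$, and ignore endpoints of cylinders. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\cT$ and may change from line to line. The chain rule gives, on each $A\in\alpha_{\omega,n}$,
\begin{equation}\label{q:dist}
|D^2T^n_\omega|\le C|DT^n_\omega|^2,\qquad C^{-1}\le|A|\,|DT_\omega^n|\le C,\qquad M^{-n}\le|A|\le K^{-n}.
\end{equation}
So each cylinder has length comparable to that of its parent. Moreover, for fixed $\omega$ and $r>0$,
\begin{equation}\label{q:overlap}
\text{each point lies in at most $C$ cylinders, of all levels together, with length in $[r,2r]$.}
\end{equation}
Let $\cL_i$ and $\cL^n_\omega$ be the transfer operators of $T_i$ and $T^n_\omega$ with respect to $\lambda$, and put $\cL=\int\cL_i\,dp(i)$. Let $\|f\|_{BV}=\|f\|_1+\var f$, where $\var$ is the variation on $[0,1]$. The next two lemmas are standard, cf.\ \cite{ANV,Kif}.

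\begin{lemma}\label{l:memory}
There is a $\theta<1$ such that $\|\cL^n_\omega f\|_{BV}\le C\theta^n\|f\|_{BV}$ for all $\omega$, all $n$, and all $f$ with $\int f=0$.
\end{lemma}

\begin{proof}
All branches are full, so \eqref{q:dist} gives $\var\cL^k_\omega f\le K^{-k}\var f+C\|f\|_1$. For $f\ge0$ it also gives $\cL^k_\omega f\ge c\sum_A|A|\inf_Af\ge c(\|f\|_1-K^{-k}\var f)$. If $\int f=0$, apply this to the positive and negative parts of $f$ to get $\|\cL^k_\omega f\|_1\le(1-c)\|f\|_1+2cK^{-k}\var f$. For small $\eps$ and then large $k$, the operators $\cL^k_\omega$ therefore contract the norm $\|f\|_1+\eps\var f$ uniformly on functions of mean zero.
\end{proof}

Consequently $\cL^n1$ converges to a density $w$ of bounded variation with $C^{-1}\le w\le C$, and $\bP\times w\lambda$ is $F$-invariant. This measure is mixing, as one sees by applying Lemma~\ref{l:memory} to functions of finitely many $\omega_j$ that have bounded variation in $x$. So every measurable family as in Definition~\ref{d:exp} is a random number system, with $\mu=\bP\times w\lambda$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, which is comparable to that of $L^2(\bP\times\lambda)$.

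We regard a function $f_i(x)$ of $(i,x)$ as a function of $(\omega,x)$ by taking $i=\omega_1$, and put $\Sigma_nf=\sum_{k<n}f\circ F^k$. We call $f$ \emph{regular} if $\sup_i\|f_i\|_{BV}<\infty$ and $\int f\,d\mu=0$.

\begin{lemma}\label{l:standard}
Let $f$ be regular.
\begin{itemize}
\item[(i)] The limit $\sigma(f)=\lim\|\Sigma_nf\|/\sqrt n$ exists, and $\Sigma_nf/\sqrt n\Rightarrow\cN(0,\sigma(f)^2)$ under $\mu$. On an extension there is a Brownian motion $\mathsf B$ with $\Sigma_nf=\sigma(f)\mathsf B(n)+o(\sqrt{n\log\log n})$ a.s.
\item[(ii)] For every $\omega$ we have $|\operatorname{Cov}_\lambda(f\circ F^k,f\circ F^{k+l})|\le C_f\theta^l$. Moreover, $\frac1n\Var_\lambda(\Sigma_nf)$ converges $\bP$-a.s.\ and in mean to a constant $\sigma_q(f)^2\le C\sigma(f)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We use Gordin's method \cite{Gor}. The transfer operator $\hat F$ of $(F,\mu)$ satisfies $\hat F^kf=w^{-1}\cL^{k-1}\int\cL_i(wf_i)\,dp(i)$, which is exponentially small. So $g=\sum_{k\ge1}\hat F^kf$ is bounded and $\hat F(f+g-g\circ F)=0$. Hence, up to a bounded error, $\Sigma_nf$ is a sum of bounded, stationary, ergodic reverse martingale differences. Such sums satisfy the CLT and the stated invariance principle \cite{CM}.

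(ii) With $w_k=\cL^k_\omega1$, the covariance equals
\[ \int f_{\omega_{k+l+1}}\,\cL^l_{\tau^k\omega}\Big(\big(f_{\omega_{k+1}}-\textstyle\int f_{\omega_{k+1}}w_k\big)w_k\Big)\,d\lambda, \]
so the bound follows from Lemma~\ref{l:memory}. By the same lemma,
\begin{equation}\label{q:finite}
\|w_k-\cL^j_{\tau^{k-j}\omega}1\|_{BV}\le C\theta^j\qquad(j\le k).
\end{equation}
The ergodic theorem for $\tau$ now shows that, for each $l$, the averages over $k$ of the covariances converge a.s.\ to a constant. Summing over $l$ gives the convergence. The last inequality holds because $\bE\Var_\lambda(\Sigma_nf)\le C\|\Sigma_nf\|^2$.
\end{proof}

Put $\varphi_i=\log|DT_i|-h$. This function is regular, since $h=\int\log|DT_{\omega_1}|\,d\mu$ by \cite[Theorem 1.3(iii)]{KVZ}. By \eqref{q:dist},
\begin{equation}\label{q:info}
\cI_n=nh+\Sigma_n\varphi+O(1),
\end{equation}
so $\sigma=\sigma(\varphi)$ and $\sigma_q=\sigma_q(\varphi)$.

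\subsection{Comparing two sequences of partitions}
The following lemma holds for any two random number systems. Part (i) is the covering argument of \cite{DF}.

\begin{lemma}\label{l:compare}
\begin{itemize}
\item[(i)] If $m(n)\ge k$, then $\cI_n\ge\cJ_k$. For all $\omega,\tilde\omega$ and $L>0$ we have $\lambda\{m(n)<k,\ \cI_n\ge\cJ_k+L\}\le2e^{-L}$.
\item[(ii)] Consider a probability measure that is absolutely continuous with respect to $\bP\times\bQ\times\lambda$, or consider $\lambda$ with $\omega,\tilde\omega$ fixed. Let $k_n$ be integers with $k_n/\sqrt n\to\infty$, and let $Z$ be a random variable. Suppose that along some sequence of $n$, for every $u\in\mathbb R$,
\[ \big(\cI_n-\cJ_{k_n+\lceil u\sqrt n\rceil}\big)/\sqrt n\Rightarrow\tilde h(Z-u). \]
Then $(m(n)-k_n)/\sqrt n\Rightarrow Z$ along that sequence.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim is clear. A point of the set in (i) lies within $e^{-L}|A|$ of an endpoint of $A=\gamma_{\tilde\omega,k}(x)$, and we sum over $A$. For (ii) take $k=k_n+\lceil u\sqrt n\rceil$. By (i), the probability that $m(n)\ge k$ is at most that of $\cI_n-\cJ_k\ge0$, and at least that of $\cI_n-\cJ_k\ge n^{1/4}$ minus $o(1)$. If $u$ is not an atom of $Z$, both tend to the probability that $Z>u$.
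\end{proof}

\subsection{Local oscillation}
For a compact interval $B$, let $\mathcal W(B)$ be the set of absolutely continuous functions $f$ on $\mathbb R$ that are supported in $B$ and satisfy $\int f=0$ and $\|f'\|_2\le|B|^{-3/2}$. These have $\|f\|_1\le1$ and variation at most $|B|^{-1}$. For a function or a linear functional $u$ put
\[ \|u\|_B=\sup_{f\in\mathcal W(B)}|\langle u,f\rangle|. \]
This seminorm comes from an inner product. For a function $u$ it is at most the oscillation of $u$ on $B$. We write $B(y,r)=[y-r,y+r]$ and $\|u\|_{y,r}=\|u\|_{B(y,r)}$. For a diffeomorphism $G$ we define $\langle u\circ G,f\rangle=\langle u,G_*f\rangle$, where $G_*f=(f/|DG|)\circ G^{-1}$.

Fix a smooth odd function $\psi\neq0$ supported in $[-1,1]$. Put $\psi_{y,r}(x)=r^{-1}\psi((x-y)/r)$ and $\psi'_{y,r}(x)=r^{-1}\psi'((x-y)/r)$. Part (iii) of the next lemma is a simple case of the square function estimates in \cite{Dor,Wil}.

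\begin{lemma}\label{l:osc}
\begin{itemize}
\item[(i)] If $B\subseteq B'$, then $\|u\|_B\le(|B'|/|B|)^{3/2}\|u\|_{B'}$.
\item[(ii)] If $|B|\sup_B|D^2G|\le C\inf_B|DG|$, then $\|u\circ G\|_B\le C'\|u\|_{GB}$, where $C'$ depends only on $C$.
\item[(iii)] For $u\in L^2(\mathbb R)$ and $r_0>0$ we have $\sum_{b\in\mathbb Z}\int\|u\|^2_{y,2^{-b}r_0}\,dy\le C\|u\|_2^2$.
\item[(iv)] Let $R(y)=y+vr$ with $|v|\le\frac14$, and let $|DR-1|\le v^2$ and $r|D^2R|\le v^2$ on $B(y,r)$. Then
\[ \big|\langle u\circ R-u,\psi_{y,r}\rangle+v\langle u,\psi'_{y,r}\rangle\big|\le Cv^2\|u\|_{y,2r}. \]
\item[(v)] Let $G(x)=y$ and $r'|DG(x)|=r$, and let $r'^2|D^2G|\le\eps r$ on $B(x,r')$ with $\eps\le\frac12$. Then
\[ \big|\langle u\circ G,\psi'_{x,r'}\rangle-\langle u,\psi'_{y,r}\rangle\big|\le C\eps\|u\|_{y,2r}. \]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), differentiating $G_*f$ shows that $G_*\mathcal W(B)\subseteq C'\mathcal W(GB)$.

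For (iii), write $u=u_1+u_2$, where $\hat u_1$ is the restriction of $\hat u$ to $|\xi|\le1/r$. Let $U_2\in L^2$ be the primitive of $u_2$. For $B=B(y,r)$ we have $\|u_1\|_B\le|B|^{1/2}\|u_1'\|_{L^2(B)}$ and $\|u_2\|_B\le|B|^{-3/2}\|U_2\|_{L^2(B)}$. Hence
\[ \int\|u\|_{y,r}^2\,dy\le C\int|\hat u(\xi)|^2\min\{|r\xi|,|r\xi|^{-1}\}^2\,d\xi, \]
and we sum over $r=2^{-b}r_0$.

For (iv) and (v), rescale so that $x=y=0$ and $r=r'=1$. The functions $R_*\psi-\psi+v\psi'$ and $G_*\psi'-\psi'$ have mean zero and are supported in $[-2,2]$. By Taylor's formula their $C^1$ norms are $O(v^2)$ and $O(\eps)$, respectively. If $G$ reverses orientation, we use that $\psi'$ is even.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

Throughout this section $\cT$ is expanding.

\subsection{A martingale decomposition}
Put $\Psi_n=\bE\,\Sigma_n\varphi$, extended by zero outside $[0,1]$. By \eqref{q:info}, $\cT$ is self-averaging if and only if $\|\Psi_n\|=o(\sqrt n)$.

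Let $\bar\varphi=\int\varphi_i\,dp(i)$, so that $\int\bar\varphi w=0$. For $f$ of bounded variation, $\int\Psi_nf=\sum_{k<n}\int\bar\varphi\,\cL^kf$. By Lemma~\ref{l:memory}, the $k$-th term is at most $C\min\{\|f\|_1,\theta^k\|f\|_{BV}\}$ in absolute value. So $\langle\Psi,f\rangle=\lim_n\int\Psi_nf$ exists, and
\begin{equation}\label{q:Psi}
|\langle\Psi-\Psi_n,f\rangle|\le C\theta^n\|f\|_{BV},\qquad|\langle\Psi_n,f\rangle|\le C\|f\|_1\log\Big(2+\frac{\|f\|_{BV}}{\|f\|_1}\Big).
\end{equation}
The second bound also holds for $\Psi$. In general the functional $\Psi$ is not a function, but $\Psi\circ T_i-\Psi$ is.

\begin{lemma}\label{l:d}
There is a $d\in L^2(p\times\lambda)$ with $\int d_i\,dp(i)=0$ such that, for a.e.\ $\omega$, all $n$ and all $f$ of bounded variation,
\begin{equation}\label{q:cohom}
\int\Sigma_n(\varphi-d)\,f\,d\lambda=\langle\Psi,f-\cL^n_\omega f\rangle.
\end{equation}
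\end{lemma}

\begin{proof}
Put $d^{(j)}_i=\varphi_i+\Psi_j\circ T_i-\Psi_{j+1}$. Then $\int d_i^{(j)}dp(i)=0$ and
\[ \Sigma_n\varphi=\Psi_n+\sum_{k<n}d^{(n-1-k)}\circ F^k. \]
For fixed $x$ the terms of the sum are martingale differences in $\omega$. So $\sum_{j<n}\|d^{(j)}\|^2\le\|\Sigma_n\varphi\|^2\le Cn$. A subsequence of $(d^{(j)})$ is therefore bounded in $L^2$. Let $d$ be a weak limit point of it.

By \eqref{q:Psi}, $\int d^{(j)}_if\to\int\varphi_if+\langle\Psi,\cL_if-f\rangle$ uniformly in $i$. Hence $\int(\varphi_i-d_i)f=\langle\Psi,f-\cL_if\rangle$ for a.e.\ $i$ and all step functions $f$ with rational jump points and values. By \eqref{q:Psi}, both sides are continuous under $L^2$ convergence with bounded variation, so the identity holds for all $f$. Apply it to $\cL^k_\omega f$ with $i=\omega_{k+1}$ and sum over $k<n$.
\end{proof}

By truncating, smoothing and subtracting the $p$-mean, we find for each $\eps>0$ a bounded function $d^*$, uniformly Lipschitz in $x$, with $\int d^*_i\,dp(i)=0$ and $\|d-d^*\|\le\eps$. It is regular. By orthogonality,
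\begin{equation}\label{q:dstar}
\|\Sigma_n(d-d^*)\|\le\eps\sqrt n,\qquad\sigma(d^*)=\|d^*\|.
\end{equation}

\begin{lemma}\label{l:approx}
We have
\[ \|\Psi_n\|^2\le\|\Sigma_n(\varphi-d)\|^2\le C\,\bE\sum_{A\in\alpha_{\omega,n}}|A|\,\big\langle\Psi,1_A/|A|\big\rangle^2+o(n). \]
If $\cT$ is self-averaging, then $\sigma(\varphi-d^*)\le\eps$.
\end{lemma}

\begin{proof}
The first inequality holds because $\Psi_n=\bE\,\Sigma_n(\varphi-d)$. For an $n$-cylinder $A$, the function $\cL^n_\omega(1_A/|A|)$ is bounded in $BV$ by \eqref{q:dist}. So by \eqref{q:cohom} the mean of $\Sigma_n(\varphi-d)$ over $A$ is $\langle\Psi,1_A/|A|\rangle+O(1)$. The oscillation of $\Sigma_n(\varphi-d^*)$ on $n$-cylinders is bounded uniformly in $n$. By \eqref{q:dstar}, the $L^2$ distance between $\Sigma_n(\varphi-d)$ and its means over cylinders is thus at most $C\eps\sqrt n+O(1)$. As $\eps$ is arbitrary, the second inequality follows.

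By \eqref{q:Psi} we may replace $\Psi$ by $\Psi_{C_1n}$ on the right-hand side, for a large integer $C_1$. Jensen's inequality then gives $\|\Sigma_n(\varphi-d)\|^2\le C\|\Psi_{C_1n}\|^2+o(n)$. If $\cT$ is self-averaging, this is $o(n)$, and the last claim follows from \eqref{q:dstar}.
\end{proof}

\subsection{Dispersing systems are self-averaging}
We first show that, on a short interval, $\Psi\circ T_\omega^k$ stays close to $\Psi$ for as long as the image of the interval is short. Call $k\ge0$ \emph{$(a,r)$-admissible} for $(\omega,x)$ if $B(x,r)$ lies in the interior of a $k$-cylinder and $r|DT^k_\omega(x)|\le2^{-a}$. Put
\[ \Delta_{a,r}(\omega,x)=\max\big\{\|\Psi\circ T^k_\omega-\Psi\|_{x,r}:k\text{ is $(a,r)$-admissible}\big\}, \]
with $\max\emptyset=0$.

\begin{lemma}\label{l:track}
\begin{itemize}
\item[(i)] $\eta(a):=\sup_r\bE\int\Delta_{a,r}^2\,dx\to0$ as $a\to\infty$.
\item[(ii)] For all $\omega$ and $r$, the set of $x$ for which some $k$ with $r|DT^k_\omega(x)|\le2^{-a}$ is not $(a,r)$-admissible has measure at most $C2^{-a}$.
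\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $k$ be admissible. By \eqref{q:cohom}, $\Psi\circ T^k_\omega-\Psi=\Sigma_kd-\Sigma_k\varphi$ on $B(x,r)$, and $\|\Sigma_k\varphi\|_{x,r}\le C2^{-a}$ by \eqref{q:dist}. For fixed $x$, let $\chi_j$ be the indicator of the event that $j$ is admissible. It depends only on $\omega_1,\dots,\omega_j$ and is non-increasing in $j$. So $\sum_{j<k}\chi_j\,d_{\omega_{j+1}}\circ T^j_\omega$ is a martingale with values in $L^2(B(x,r))$, and it equals $\Sigma_kd$ for admissible $k$. By Doob's inequality and orthogonality,
\[ \bE\,\Delta_{a,r}^2\le C4^{-a}+C\,\bE\sum_j\chi_j\int\|d_i\circ T^j_\omega\|^2_{x,r}\,dp(i). \]

Put $\epsilon_b=\iint\|d_i\|^2_{y,2^{-b}}\,dy\,dp(i)$. By Lemma~\ref{l:osc}(iii), $\sum_b\epsilon_b<\infty$. Fix $\omega$. For a $j$-cylinder $A$, let $b(A)$ be the largest integer with $2^{-b(A)}\ge Cr/|A|$, where $C$ is the constant of \eqref{q:dist}. If $x\in A$ and $\chi_j=1$, then $b(A)\ge a-C$. Also $\|d_i\circ T_\omega^j\|_{x,r}\le C\|d_i\|_{T^j_\omega x,2^{-b(A)}}$ by Lemma~\ref{l:osc}(i),(ii). So the integral of the $j$-th term over $x\in A$ is at most $C|A|\epsilon_{b(A)}$. By \eqref{q:overlap}, the cylinders with a given value of $b(A)$ have total length at most $C$. Hence $\eta(a)\le C4^{-a}+C\sum_{b\ge a-C}\epsilon_b$.

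(ii) Such an $x$ is within $r$ of an endpoint of a cylinder of length at least $c2^ar$. By \eqref{q:overlap} there are at most $C2^{-a}/r$ such cylinders.
\end{proof}

Next we show that if $\cT$ is not self-averaging, then $\Psi$ oscillates near most points at every small scale. Put $W(y,r)=\langle\Psi,\psi'_{y,r}\rangle$.

\begin{lemma}\label{l:energy}
If $\cT$ is not self-averaging, then there is a $c_1>0$ such that, for arbitrarily small $r$,
\begin{equation}\label{q:energy}
\int_{\sqrt r}^{1-\sqrt r}\big(W(y,r)^2-c_1\|\Psi\|^2_{y,3r}\big)\,dy\ge2c_1.
\end{equation}
\end{lemma}

\begin{proof}
There are arbitrarily large $n$ with $\|\Psi_n\|^2\ge cn$. For such $n$ put $a_n=4n\log_2M$ and $u=\Psi_{C_1n}$, so that $\|u\|_2^2\le Cn$. We take $C_1$ so large that, by \eqref{q:Psi}, replacing $\Psi$ by $u$ changes each pairing below by $O(2^{-n})$.

Let $\hat u_1$ be the restriction of $\hat u$ to $|\xi|\le2^{a_n}$. For an $n$-cylinder $A$, the Cauchy--Schwarz inequality on the Fourier side gives
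\[ |\langle u-u_1,1_A/|A|\rangle|\le C\|u\|_2M^n2^{-a_n/2}=o(1). \]
So Lemma~\ref{l:approx} and Jensen's inequality give $\|u_1\|_2^2\ge cn$.

The Fourier transform of $\psi'$ is analytic and not identically zero. Therefore $\int_0^{a_n}|\widehat{\psi'}(2^{-a}\xi)|^2da\ge c$ for $1\le|\xi|\le2^{a_n}$. For $|\xi|\le1$ we have $|\hat u(\xi)|\le C$ by \eqref{q:Psi}. Plancherel's formula and Lemma~\ref{l:osc}(iii) now give
\[ \int_0^{a_n}\!\!\int_{\mathbb R}W(y,2^{-a})^2\,dy\,da\ge ca_n,\qquad\int_0^{a_n}\!\!\int_{\mathbb R}\|\Psi\|^2_{y,3\cdot2^{-a}}\,dy\,da\le Ca_n. \]
Hence, for $c_1$ small, $\int_{\mathbb R}(W(y,r)^2-c_1\|\Psi\|_{y,3r}^2)\,dy\ge3c_1$ for arbitrarily small $r$. By \eqref{q:Psi}, the points outside $[\sqrt r,1-\sqrt r]$ contribute $O(\sqrt r\log^2r)$.
\end{proof}

\begin{lemma}\label{l:active}
If $\cT$ is not self-averaging, then there are $c_2,C_2>0$ with the following property. For each $\eps>0$ there is a $\Lambda\ge C_2$ such that for every sufficiently small $\ell>0$ there is a set $E_\ell$ with $|E_\ell|\le\eps$, and for each $x\in[0,1]\setminus E_\ell$ there are $x',r'$ with
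\begin{equation}\label{q:active}
|x'-x|\le\Lambda\ell,\qquad\ell\le r'\le C_2\ell,\qquad|W(x',r')|\ge c_2\big(1+\|\Psi\|_{x',2r'}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant depending only on $\cT$. Let $r$ satisfy \eqref{q:energy} and be small in terms of $\delta$ and $\eps$. Given $\omega$ and a small $\ell$, partition $[0,1]$ into the maximal cylinders $A$ of length at most $C_3\ell/r$, and put $\Lambda=C_3/r$. For such an $A$, of level $k$, write $G=T^k_\omega|_A$. For $y\in[\sqrt r,1-\sqrt r]$ put $x'=G^{-1}y$ and $r'=r/|DG(x')|$. By \eqref{q:dist} we can fix $C_3$ and $C_2$, depending only on $\cT$, so that always $\ell\le r'\le C_2\ell$. Moreover $k$ is $(a,2C_2\ell)$-admissible for $(\omega,x')$, with $2^{-a}=Cr$. Writing $\Delta=\Delta_{a,2C_2\ell}(\omega,\cdot)$, we get
\begin{equation}\label{q:close}
\|\Psi\circ G-\Psi\|_{x',2r'}\le C\Delta(x').
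\end{equation}

Choose $\omega$ with $\int\Delta^2dx\le\eta(a)$. Let $E_\ell$ be the union of those $A$ on which the mean of $\Delta^2$ exceeds $\eta(a)/\eps$, so that $|E_\ell|\le\eps$. For each other $A$ we have $\int_0^1\Delta(G^{-1}y)^2dy\le C\eta(a)/\eps$. By Lemma~\ref{l:track} this is at most $c_1\delta^2$ if $r$ is small enough. So by \eqref{q:energy} there is a $y\in[\sqrt r,1-\sqrt r]$ with
\[ W(y,r)^2\ge c_1\big(1+\|\Psi\|_{y,3r}^2\big)+\delta^{-2}\Delta(x')^2. \]
By \eqref{q:close} and Lemma~\ref{l:osc}(v),
\[ |W(x',r')-W(y,r)|\le C\Delta(x')+Cr\|\Psi\|_{y,3r}\le\tfrac12|W(y,r)|, \]
since $\delta$ and $r$ are small. By \eqref{q:close} and Lemma~\ref{l:osc}(ii),
\[ 1+\|\Psi\|_{x',2r'}\le1+C\Delta(x')+C\|\Psi\|_{y,3r}\le C|W(y,r)|. \]
So \eqref{q:active} holds for every $x\in A$, with $c_2$ independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}(i)]
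Suppose that $\cT$ is not self-averaging, and fix $\eps>0$. We show that the integral in \eqref{q:disp} is at most $8\eps s+O(\log s)$, uniformly in $t$ and $N$. Then $\cT$ is not dispersing.

We choose constants in the following order:
\begin{itemize}
\item a large integer $b_0$, depending only on $\cT$;
\item an integer $L\ge1/\eps$;
\item $\Lambda$ from Lemma~\ref{l:active}, applied with $\eps/L$;
\item a small $\delta>0$, depending on all the above;
\item $a$ so large that $2^{-a}\le\delta$, that $\eta(a)\le\delta^2\eps/L$, and that the bound in Lemma~\ref{l:track}(ii) is at most $\eps/L$.
\end{itemize}

Fix $x$. Let $G_\omega$ be the branch of $T_\omega^N$ at $x$ and put $X_\omega=G_\omega(x)$. The \emph{type} of $\omega$ consists of the sign of $DG_\omega(x)$, the integer $t'=\lfloor\log_2|DG_\omega(x)|\rfloor$, and the integer $\lfloor\delta^{-1}\log_2|DG_\omega(x)|\rfloor$. There are $O(s)$ types. For $0\le j\le s/L$ put $\ell=2^{b_0-t'-jL}$. Call $\omega$ \emph{$j$-good} if
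\begin{itemize}
\item[(a)] $\ell$ is small enough for Lemma~\ref{l:active} and $x\notin E_\ell$;
\item[(b)] $N$ is $(a,3\Lambda\ell)$-admissible for $(\omega,x)$;
\item[(c)] $\Delta_{a,3\Lambda\ell}(\omega,x)\le\delta$.
\end{itemize}

\emph{Step 1: most $j$ are good.} There is a $j_0$, independent of $s,t,N$, such that for $j\ge j_0$ the number $\ell$ is small enough for Lemma~\ref{l:active} and $3\Lambda\ell|DG_\omega(x)|\le2^{-a}$. All values of $\ell$ lie in a fixed set of at most $2s+2$ powers of $2$, and for given $(\omega,x)$ different $j$ give different values. For each fixed value of $\ell$, consider the event that $x\in E_\ell$, or that $x$ is in the set of Lemma~\ref{l:track}(ii) with $r=3\Lambda\ell$, or that (c) fails. Its $\bP\times\lambda$-measure is at most $3\eps/L$. Hence
\begin{equation}\label{q:bad}
\int_0^1\sum_j\bP(\omega\text{ is not $j$-good})\,dx\le j_0+(6s+6)\eps/L.
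\end{equation}

\emph{Step 2: if $\omega,\omega'$ have the same type, are both $j$-good, and $|X_\omega-X_{\omega'}|\le2^{-jL}$, then $|X_\omega-X_{\omega'}|\le2^{-(j+1)L}$.}
Suppose not. By (b), \eqref{q:dist} and the equality of types, both $DG_\omega$ and $DG_{\omega'}$ equal $(1+O(\delta))DG_\omega(x)$ on $B(x,3\Lambda\ell)$. So $R=G_{\omega'}^{-1}\circ G_\omega$ maps $B(x,2\Lambda\ell)$ into $B(x,3\Lambda\ell)$, and
\[ |DR-1|\le C\delta,\qquad\ell|D^2R|\le C\delta,\qquad2^{-b_0-L-2}\ell\le|R(x)-x|\le2^{1-b_0}\ell. \]
Take $x',r'$ as in \eqref{q:active} and write $R(x')=x'+vr'$. We have $R(x')-x'=R(x)-x+O(\Lambda\delta\ell)$. So for $\delta$ small,
\[ v_0:=2^{-b_0-L-3}/C_2\le|v|\le2^{2-b_0}, \]
and the hypotheses of Lemma~\ref{l:osc}(iv) hold on $B(x',r')$. Since $b_0$ is large, that lemma and \eqref{q:active} give
\[ |\langle\Psi\circ R-\Psi,\psi_{x',r'}\rangle|\ge c_2|v|\big(1+\|\Psi\|_{x',2r'}\big)-Cv^2\|\Psi\|_{x',2r'}\ge c_2v_0. \]
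On the other hand,
\[ \Psi\circ R-\Psi=(\Psi\circ G_\omega-\Psi)-(\Psi\circ G_{\omega'}-\Psi)\circ R. \]
So by (b), (c) and Lemma~\ref{l:osc}(i),(ii), the same pairing is at most $C\Lambda^{3/2}\delta$. For $\delta$ small this is a contradiction.

\emph{Step 3: counting entropy.} Put $Y_j=\lfloor2^{jL}X_\omega\rfloor$. Given $Y_j$, the variable $Y_{j+1}$ takes at most $2^L$ values. Given also the type and the fact that $\omega$ is $j$-good, it takes at most two values, by Step 2. Conditioning on whether $\omega$ is $j$-good, we obtain
\[ H(Y_{j+1}\mid Y_j,\text{type})\le2\log2+L\log2\cdot\bP(\omega\text{ is not $j$-good}). \]
We sum over $0\le j\le s/L$, add the entropy of the type, and integrate over $x$. By \eqref{q:bad},
\[ \int_0^1H(\lfloor2^sX_\omega\rfloor)\,dx\le O(\log s)+2s/L+6\eps s\le8\eps s+O(\log s).\qedhere \]
\end{proof}

\subsection{The limit theorems}
We use three classical facts about martingales $(M_n)$ with bounded increments, see \cite{HH,Str}. Suppose that the sum of the first $n$ conditional variances is $v^2n+o(n)$ a.s., for a constant $v$. Then $M_n/\sqrt n\Rightarrow\cN(0,v^2)$. If $v>0$, then on an extension there is a Brownian motion $\mathsf B$ with $M_n=v\mathsf B(n)+o(\sqrt{n\log\log n})$ a.s. The third fact is Burkholder's inequality, which for $q\ge2$ bounds the $L^q$ norm of $M_n-M_0$ by $C_q$ times that of its square function.

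\begin{proof}[Proof of Theorem~\ref{t:criterion}(ii)]
Let $\cT$ be self-averaging. Fix $\eps>0$ and $d^*$ as in \eqref{q:dstar}. By Lemmas~\ref{l:approx} and~\ref{l:standard},
\begin{equation}\label{q:small}
\sigma(\varphi-d^*)\le\eps,\qquad\big|\|d^*\|-\sigma\big|\le\eps,\qquad|\sigma_q(d^*)-\sigma_q|\le\sigma_q(\varphi-d^*)\le C\eps.
\end{equation}
For fixed $x$, $\Sigma_nd^*(\cdot,x)$ is a martingale under $\bP$ with bounded increments. By the ergodic theorem for $F$, for a.e.\ $x$ its conditional variances sum to $\|d^*\|^2n+o(n)$ a.s.

\vskip .2cm
\emph{The annealed CLT.} For a.e.\ $x$ and every $t\in\mathbb R$, the martingale CLT gives $\bE\exp(\mathrm it\Sigma_nd^*/\sqrt n)\to\exp(-t^2\|d^*\|^2/2)$. The function $\cJ_k$ does not depend on $\omega$. So if $k/n\to\zeta$, dominated convergence shows that under $\bP\times\nu$ the pair $(\Sigma_nd^*,\cJ_k-k\tilde h)/\sqrt n$ converges in distribution to a pair of independent normal variables, with variances $\|d^*\|^2$ and $\zeta\tilde\sigma^2$.

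By \eqref{q:small} and absolute continuity, $\Sigma_n(\varphi-d^*)/\sqrt n$ is small in $\bP\times\nu$-probability when $\eps$ is small and $n$ is large. Letting $\eps\to0$, we see that the same convergence holds for $(\cI_n-nh,\cJ_k-k\tilde h)/\sqrt n$, with variances $\sigma^2$ and $\zeta\tilde\sigma^2$. For $k=\lfloor\zeta n\rfloor+\lceil u\sqrt n\rceil$ this gives
\[ (\cI_n-\cJ_k)/\sqrt n\Rightarrow\tilde h(Z-u),\qquad Z\sim\cN(0,\kappa^2). \]
Lemma~\ref{l:compare}(ii) now yields Theorem~\ref{t:main}(i). The same joint convergence, with the roles of the systems exchanged in that lemma, gives the statement for $m_{\cS,\cT}$.

\vskip .2cm
\emph{The Law of the Iterated Logarithm.} Put $\beta_n=\sqrt{2n\log\log n}$. Apply Lemma~\ref{l:compare}(i) with $L=2\log(nk)$, and then the Borel--Cantelli Lemma over all pairs $(n,k)$. Together with \eqref{q:lochs} this shows that, a.e.\ and for large $n$,
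\[ \cJ_{m(n)}\le\cI_n\le\cJ_{m(n)+1}+O(\log n). \]
Brownian increments over intervals of length $o(n)$ inside $[0,Cn]$ are a.s.\ $o(\beta_n)$. So \eqref{q:lochs}, \eqref{q:info} and the hypothesis on $\cS$ give
\begin{equation}\label{q:pathwise}
\tilde h\,(m(n)-\zeta n)=\Sigma_n\varphi-\tilde\sigma\tilde{\mathsf B}(\zeta n)+o(\beta_n)\qquad\text{a.s.}
\end{equation}

Fix a typical point of the extension that carries $\tilde{\mathsf B}$. This fixes $x$ and the path $\tilde{\mathsf B}$. By the invariance principle for martingales, $\limsup(\Sigma_nd^*-\tilde\sigma\tilde{\mathsf B}(\zeta n))/\beta_n$ has under $\bP$ the same law as $\limsup(\|d^*\|\mathsf B(n)-\tilde\sigma\tilde{\mathsf B}(\zeta n))/\beta_n$, where $\mathsf B$ is an independent Brownian motion. (If $\|d^*\|=0$ this is trivial.) The process $\|d^*\|\mathsf B(n)-\tilde\sigma\tilde{\mathsf B}(\zeta n)$ is a multiple of a Brownian motion. So by Fubini's Theorem the upper limit equals $(\|d^*\|^2+\zeta\tilde\sigma^2)^{1/2}$ a.s.

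By Lemma~\ref{l:standard}(i) and \eqref{q:small}, $\limsup|\Sigma_n(\varphi-d^*)|/\beta_n\le\eps$ a.e. Letting $\eps\to0$ in \eqref{q:pathwise} gives the upper limit in Theorem~\ref{t:main}(ii), and the lower limit is obtained in the same way.

For $m'=m_{\cS,\cT}(n,\tilde\omega,\omega,x)$ we use Lemma~\ref{l:standard}(i) to replace $\Sigma_{m'}\varphi$ by $\Sigma_{\lfloor n/\zeta\rfloor}\varphi$. This gives $h(m'-n/\zeta)=\tilde\sigma\tilde{\mathsf B}(n)-\Sigma_{\lfloor n/\zeta\rfloor}\varphi+o(\beta_n)$ in place of \eqref{q:pathwise}, and the rest is unchanged.

\vskip .2cm
\emph{The quenched CLT.} In this part constants may depend on $d^*$ and on a fixed $t\in\mathbb Q$. Put
\[ \xi_k=d^*\circ F^{k-1}-\int d^*\circ F^{k-1}d\lambda,\qquad V_k=\bE(\xi_k^2\mid\omega_1,\dots,\omega_{k-1}). \]
For fixed $x$ the $\xi_k$ are bounded martingale differences. By \eqref{q:finite} and the ergodic theorem for $F$, the averages $\frac1n\sum_{k\le n}V_k$ converge a.e.\ to a constant. Integrating over $(\omega,x)$ shows that this constant is $\sigma_q(d^*)^2$. For $k\le n$ put
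\[ Z_k=\exp\Big(\frac{\mathrm it}{\sqrt n}\sum_{j\le k}\xi_j+\frac{t^2}{2n}\sum_{j\le k}V_j\Big), \]
so that $|Z_k|\le C$. Let $Y$ be any function of $x$ with $|Y|\le1$. Taylor's formula gives $\int(Z_n-1)Y\,d\lambda=\sum_{k\le n}M_k+O(n^{-1/2})$, where
\[ M_k=\int Z_{k-1}Y\Big(\frac{\mathrm it}{\sqrt n}\xi_k-\frac{t^2}{2n}(\xi_k^2-V_k)\Big)d\lambda \]
are martingale differences in $\omega$.

By Lemma~\ref{l:standard}(ii), $|\int\xi_k\xi_l\,d\lambda|\le C\theta^{|k-l|}$. Hence $\sum_k|\int g\xi_k\,d\lambda|^2\le C\|g\|_2^2$ for all $g\in L^2(\lambda)$ and all $\omega$. Split $[1,n]$ into blocks of length about $n^{1/3}$. Within a block $Z_k$ changes by $O(n^{-1/6})$. Apply the last inequality to each block, with $g$ equal to $Y$ times the first value of $Z_k$ in the block. This gives $\sum_k|\int Z_{k-1}Y\xi_k\,d\lambda|^2\le Cn^{2/3}$, and thus $\sum_k|M_k|^2\le Cn^{-1/3}$ for every $\omega$. Burkholder's inequality with $q=60$ yields
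\[ \bP\Big(\Big|\sum_kM_k\Big|>n^{-1/12}\Big)\le Cn^{-5}. \]

Take $Y=Y_{n,k}=\exp(-\mathrm it(\cJ_k-b_k)/\sqrt n)$ for $k\le n^2$. By the Borel--Cantelli Lemma, for a.e.\ $\omega$ we have $\max_{k\le n^2}|\int(Z_n-1)Y_{n,k}\,d\lambda|\to0$. Now use the convergence of $\frac1n\sum V_k$, and let $\eps\to0$ along a sequence, using \eqref{q:small}. We obtain, for a.e.\ $\omega$ and all $t\in\mathbb Q$,
\begin{equation}\label{q:quenched}
\max_{k\le n^2}\Big|\int e^{\mathrm it(\cI_n-\int\cI_nd\lambda)/\sqrt n}\,Y_{n,k}\,d\lambda-e^{-t^2\sigma_q^2/2}\int Y_{n,k}\,d\lambda\Big|\to0.
\end{equation}

The assumption on $(b_k)$ implies $b_k/k\to\tilde h$, and $\frac1n\int\cI_n\,d\lambda\to h$ a.s. So $k_n/n\to\zeta$. For $k=k_n+\lceil u\sqrt n\rceil$ the same assumption gives $b_k-\int\cI_n\,d\lambda=u\tilde h\sqrt n+o(\sqrt n)$. The variables $(\cI_n-\cJ_k)/\sqrt n$ are tight under $\lambda$. By \eqref{q:quenched} they converge in distribution to $\cN(0,\sigma_q^2+\zeta\tilde\sigma_q^2)-u\tilde h$. Lemma~\ref{l:compare}(ii) gives Theorem~\ref{t:main}(iii).
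\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}(iii)]
Under $\bP\times\mu=\bP\times\bP\times w\lambda$, the variable $U_n=(\Sigma_n\varphi(\omega,x)-\Sigma_n\varphi(\tilde\omega,x))/\sqrt n$ has second moment $2(\|\Sigma_n\varphi\|^2-\|\Psi_n\|^2)/n$. In particular $(U_n)$ is tight. By \eqref{q:info} and Lemma~\ref{l:standard}(i),
\[ (\cI_n-\cJ_{n+\lceil u\sqrt n\rceil})/\sqrt n-U_n\to-uh\quad\text{in probability}. \]
So by Lemma~\ref{l:compare}(ii), every limit law of $U_n/h$ is a limit law of $(m(n)-n)/\sqrt n$. The hypothesis thus gives $U_n\Rightarrow\cN(0,2\sigma^2)$. By Fatou's Lemma, $2\sigma^2\le2\sigma^2-2\limsup\|\Psi_n\|^2/n$, and hence $\|\Psi_n\|^2=o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine parts (i) and (ii) of Theorem~\ref{t:criterion}.
\end{proof}

\begin{remark}
(i) Suppose that $\cT$ and $\cS$ are arbitrary random number systems, that $\cI_n$ satisfies a CLT, and that $(\cJ_k-k\tilde h)/\sqrt k\to0$ in probability. Then no independence is needed, and Lemma~\ref{l:compare}(ii) gives the CLT for $m(n)$ directly. This contains \cite[Theorem 3.3]{KVZ}.

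(ii) Two things are not settled here. Our independence argument needs one of the two systems to be expanding. Also, we have no geometric description of the self-averaging systems that are not dispersing. Such systems exist: if each $|DT_i|$ is constant, then $\Psi_n=0$. For $T(x)=10x\pmod1$ and the Gauss map, Theorem~\ref{t:criterion}(ii) gives back the theorems of Faivre and Wu.
\end{remark}

\section{Examples involving number expansions}\label{s:ex}

\begin{ex}[Random generalised L\"uroth expansions]
Let $\cT$ be expanding. Suppose that for $x$ in a set of positive measure, the law of $T_i(x)$ under $p$ is absolutely continuous. For these $x$ we have $H(\lfloor2^sT_{\omega_1}(x)\rfloor)/s\to\log2$. By Fatou's Lemma, \eqref{q:disp} holds with $t=0$ and $N=1$, so $\cT$ is dispersing.

For instance, let each $T_i$ have a fixed number of increasing linear full branches, as in \cite[Remark 4.1]{KVZ}. Draw the vector of branch lengths from a density on the part of the simplex where all lengths are at least $1/M$. For $x<1/M$ the point $T_i(x)$ is $x$ divided by the first length, so it has an absolutely continuous law. Theorem~\ref{t:main} therefore gives a CLT and a Law of the Iterated Logarithm for converting these expansions to or from continued fractions, or to or from any expansion generated by an expanding system.
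\end{ex}

For systems of two maps we use the following criterion. Its proof is the usual computation of entropy increments for random walks \cite{KV}.

\begin{lemma}\label{l:two}
Let $\cT$ be expanding, with $I=\{1,2\}$ and $p(1),p(2)>0$. Suppose there are a constant $C_4$ and a set of $x$ of positive measure such that, for each such $x$ and all large $n$,
\[ |T^n_\omega(x)-T^n_{\omega'}(x)|>2^{-C_4n}\qquad\text{whenever }\omega_1\ne\omega_1'. \]
Then $\cT$ is dispersing.
\end{lemma}

\begin{proof}
We may assume that $C_4\ge\log_2M$, and that the inequality holds for all $n\ge n_0$ on a set $E$ of positive measure. Fix $s$ and put $H_n=\int H(\lfloor2^sT^n_\omega(x)\rfloor)w(x)\,dx$. Since $\cL w=w$, conditioning on $\omega_1$ shows that $H_n-H_{n-1}$ is the integral against $w$ of the mutual information between $\omega_1$ and $\lfloor2^sT^n_\omega(x)\rfloor$. If $x\in E$ and $n_0\le n\le s/C_4$, then the second variable determines the first. So $H_n-H_{n-1}\ge H(\omega_1)\int_Ew>0$ for these $n$. Summing, and using that $w$ is bounded, gives \eqref{q:disp} with $t=0$ and $N=\lfloor s/C_4\rfloor$.
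\end{proof}

\begin{ex}[Typical pairs of maps]
Let $T_1,T_2$ be any two maps as in Definition~\ref{d:exp} with $K=10$, and put $\phi_t(x)=x+tx(1-x)$. We claim that for a.e.\ $t\in[-\frac1{20},\frac1{20}]$ the system $\{T_1,T_2\circ\phi_t^{-1}\}$ is dispersing, for any positive probabilities. This is a transversality argument of the kind introduced in \cite{PoS}.

All inverse branches contract by a factor less than $\frac19$. Let $g_1^t$ and $g_2^t$ be compositions of $n$ inverse branches whose outermost factors belong to the first and the second map, respectively. Write $g^t_2(y)=\phi_t(z)$. The chain rule gives
\[ |\partial_tg_1^t(y)|\le\tfrac1{32},\qquad|\partial_tg_2^t(y)-z(1-z)|\le\tfrac1{32}. \]
If $g_2^t(y)\in[\frac13,\frac23]$ for one $t$, then $z(1-z)\ge\frac15$ for all $t$, and so $\partial_t(g_2^t(y)-g_1^t(y))\ge\frac18$. Hence the set of $(t,y)$ with $g_2^t(y)\in[\frac13,\frac23]$ and $|g_2^t(y)-g_1^t(y)|\le\delta$ has measure at most $16\delta$.

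Now let $x\in[\frac13,\frac23]$, and suppose that the inverses of $g_1^t$ and $g_2^t$ are defined at $x$ and differ there by at most $\delta$. Then $x=g_2^t(y)$ with $(t,y)$ in the above set. So these $(t,x)$ also have measure at most $16\delta$. There are at most $(2M)^{2n}$ pairs of compositions. Taking $\delta=(2M)^{-3n}$, the Borel--Cantelli Lemma and Fubini's Theorem give the hypothesis of Lemma~\ref{l:two} for a.e.\ $t$.
\end{ex}

\begin{ex}[An explicit pair]
Let $T_1$ and $T_2$ be the maps with inverse branches
\[ \frac{2x}{5-x},\quad\frac{2+3x}{4+x}\qquad\text{and}\qquad\frac{2x}{5+x},\quad\frac{2+3x}{6-x}, \]
respectively. Consider the rationals with denominator prime to $5$ that are congruent to $2$ or $3$ modulo $5$. The first two branches send them to the class $3$, and the last two send them to the class $2$. So if $\omega_1\neq\omega_1'$, any branch of $T_\omega^n$ and any branch of $T^n_{\omega'}$ are different M\"obius maps. Their coefficients are integers of size at most $10^n$.

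The difference of two such maps is therefore at least $|P(x)|/(4\cdot10^{2n})$ in absolute value, for a non-zero integer polynomial $P$ of degree at most $2$. For $\delta<1$ we have $\lambda\{|P|\le\delta\}\le C\sqrt\delta$, and there are at most $16^n$ pairs of branches. By the Borel--Cantelli Lemma and Lemma~\ref{l:two}, the system is dispersing.
\end{ex}

The last example shows what can go wrong without self-averaging.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $T$ have the branches $2x$, $4x-2$ and $4x-3$ on $[0,\frac12)$, $[\frac12,\frac34)$ and $[\frac34,1)$. Its digits parse the binary expansion of $x$ into the words $0$, $10$ and $11$, and $\cI_n/\log2$ is the total length of the first $n$ words. So $\cI_n$ is a sum of i.i.d.\ variables, with mean $h=\frac32\log2$ and variance $\sigma^2=\frac14\log^22$. In particular it satisfies the CLT under every absolutely continuous probability measure.

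Let $B=[\frac1{20},\frac{19}{20}]$, let $z>0$ be small, and put $S=\phi^{-1}\circ T\circ\phi$. We make one of two choices for $\phi$, and in both $\phi(x)=x+z$ on $B$.
\begin{itemize}
\item $\phi(x)=x+z\chi(x)$, where $\chi$ is smooth, equals $1$ on $B$, and vanishes near $0$ and $1$. Then $S$ is expanding and $\cJ_k=\cI_k\circ\phi+O(1)$.
\item $\phi(x)=x+z\pmod1$. Then $S$ preserves $\lambda$. It is an NTFM for the pulled back partition of $T$, cut at $0$ and at $S^{-1}\{0\}$. The $k$-cylinders of $S$ arise from those of $T$ by cutting each into at most $k+2$ pieces. So $\cJ_k\ge\cI_k\circ\phi$ and $\lambda\{\cJ_k-\cI_k\circ\phi>L\}\le(k+2)e^{-L}$.
\end{itemize}
In both cases $\cJ_k$ satisfies the same CLT as $\cI_k$. The sequence $U_n=(\cI_n-\cI_n\circ\phi)/\sqrt n$ is tight. By Lemma~\ref{l:compare}(ii), every limit law of $U_n/h$ is a limit law of $(m(n)-n)/\sqrt n$. It remains to choose $z$ so that $U_n$ does not converge in distribution.

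Fix $\delta>0$ so small that $\min\{1,|Z|/\delta\}$ has mean greater than $0.9$ for $Z\sim\cN(0,2\sigma^2)$. Put
\[ f_n(z)=\int_B\min\Big\{1,\frac{|\cI_n(x)-\cI_n(x+z)|}{\delta\sqrt n}\Big\}\,dx, \]
which is continuous in $z$.

If $z$ is a dyadic rational, then the binary digits of $x$ and $x+z$ eventually agree. Every digit $0$ ends a word, so for a.e.\ $x$ the two parsings eventually agree as well. Hence $\sup_n|\cI_n(x)-\cI_n(x+z)|<\infty$ a.e., and $f_n(z)\to0$.

If instead $z$ is uniformly distributed on a small interval, then the law of $(x,x+z)$ is absolutely continuous with respect to $\lambda\times\lambda$. By the CLT, the average of $f_n$ over that interval exceeds $0.8$ for large $n$.

So for each $n_0$ the sets $\bigcup_{n\ge n_0}\{f_n<1/n_0\}$ and $\bigcup_{n\ge n_0}\{f_n>0.8\}$ are open and dense in the range of $z$. By Baire's Theorem, some $z$ belongs to all of them. For this $z$, the integral $\int_0^1\min\{1,|U_n|/\delta\}\,d\lambda$ has lower limit at most $0.1$ and upper limit at least $0.8$. Thus $U_n$ has two different limit laws.
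\end{proof}

\end{document}
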